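\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\title[Classification of compact minitwistor spaces]{Classification of compact minitwistor spaces, and a Torelli theorem for their Einstein-Weyl structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ol}{\overline}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Pic}{{\rm Pic}\,}
\newcommand{\proofend}{\hfill$\square$\vspace{2mm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}

\begin{document}

\begin{abstract}
We classify the compact minitwistor spaces of Honda and Nakata up to deformation, for every index. We show that a general member of each deformation class is determined by an arbitrarily small open piece of its Einstein-Weyl space. For general real members which have real points and whose real structure acts non-trivially on the Picard group, we show that a parity condition decides the existence of a positive definite Einstein-Weyl manifold. The classification rests on an existence theorem for rational curves on the blow-up of the plane at any number of very general points.
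\end{abstract}

\maketitle

\section{Introduction}
By a theorem of N.\,J.\,Hitchin \cite{Hi82}, a complex Einstein-Weyl 3-fold is locally the same thing as a neighborhood of a non-singular rational curve of self-intersection two in a complex surface. Compact surfaces yield only the spaces of constant curvature. N.\,Honda and F.\,Nakata \cite{HN} overcame this restriction by admitting nodes. They call $(S,|C|)$ a {\em minitwistor space of index $m$} if $S$ is a non-singular projective surface and $C$ is a rational curve with $C^2=2m$ whose singularities are $m-1$ nodes. They proved that the Severi variety $W$ of such curves in $|C|$, the {\em minitwistor lines}, is an Einstein-Weyl 3-fold.

The minimal minitwistor spaces of index one come from the two normal quadrics \cite{HN}, and those of index two from the Segre quartic surfaces \cite{Ho22}. For larger index, as far as we know, only particular series have been studied. These include the blow-ups of $\CP^1\times\CP^1$ in \cite{HN} and the surfaces associated with ALE spaces \cite{Hi24,Ho26}. Three basic questions remain. Which minitwistor spaces exist? When do two of them give the same Einstein-Weyl geometry? Which of them give positive definite structures?

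In this paper we treat these questions for all indices. Our answer to the first is that {\em the deformation classes of minimal minitwistor spaces of index $m\ge2$ correspond bijectively to the integer vectors $(d;a_1,\dots,a_n)$, with $n$ arbitrary, such that}
\begin{equation}\label{types}
\begin{gathered}
a_1\ge\dots\ge a_n\ge1,\qquad d\ge a_1+a_2+a_3,\\
3d-\sum a_i=4,\qquad d^2-\sum a_i^2=2m.
\end{gathered}
\end{equation}
There are finitely many such vectors for each $m$. The corresponding general member is the blow-up of the plane at $n$ points, with the curves of degree $d$ and multiplicities $a_i$. It has $2n-8$ moduli.

For the second question we prove a Torelli theorem: {\em for general minimal minitwistor spaces, every local isomorphism of the Einstein-Weyl spaces comes from an isomorphism of the surfaces}. The generality required is an explicit open condition, which we call tameness. Without it, each Einstein-Weyl germ still determines a unique `primitive' minitwistor space, which dominates all other minitwistor spaces giving that germ. For the third question we show, for general real surfaces with two kinds of real structures excepted, that {\em a positive definite real slice exists exactly when $C$ has even degree on every real divisor class}.

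In Section 2 we prove the existence theorem on which the classification depends (Theorem \ref{thm:exist}). It implies that, on the blow-up of the plane at any number of very general points, every nef and big class of anticanonical degree at least two contains a rational curve. For at most nine points, existence theorems of this kind are due to Greuel, Lossen and Shustin \cite[Theorem 5.2]{GLS}; see also \cite{IKS}. The proof combines three known ideas:
\begin{itemize}
\item the specialization of the points to a cubic, as in \cite{GP};
\item the degeneration to a surface with a $(-2)$-curve of Abramovich--Bertram and Vakil \cite{AB,Va}, which Brugall\'e and Puignau \cite{BP} used to compare counts of curves;
\item the induction which determines the weights of an integrable module over a Kac--Moody algebra \cite[Proposition 11.2]{Ka}.
\end{itemize}

In Section 3 we deduce the classification (Theorem \ref{thm:class}), together with a numerical criterion for a tame pair to be a minitwistor space (Corollary \ref{cor:crit}).

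In Section 4 we prove the Torelli theorem (Theorems \ref{thm:unique} and \ref{thm:torelli}). It is an analogue, for nodal curves, of the Cartan--Fubini extension theorem of Hwang and Mok \cite{HM}. Its main step excludes certain branched covers. For del Pezzo surfaces such covers were excluded by Lehmann and Tanimoto \cite[Theorem 6.2]{LT}.

In Section 5 we prove the parity criterion (Theorem \ref{thm:real}). In Section 6 we list the classes of small index, and show by examples that tameness cannot be dropped. We do not determine which non-tame pairs are minitwistor spaces, nor whether $W$ is connected. None of our results requires connectedness.

\vspace{1mm}\noindent
{\bf Notations and Conventions.}
Surfaces are non-singular and projective over $\mathbb C$ unless stated otherwise, and $K$ is the canonical class. We put $k(A)=-K\cdot A$. Rational curves are reduced and irreducible, and a {\em rational cycle} is an effective sum of rational curves. `Very general' means outside a countable union of proper subvarieties.

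We write a minitwistor space as $(S,L)$, where $L$ is the class of $C$. The conditions on $C$ amount to saying that $C$ is a nodal rational curve with $k(C)=4$. The surface $S$ is rational and $|L|$ is base point free \cite[Propositions 2.6, 2.8, 2.14]{HN}. The pair is {\em minimal} if no $(-1)$-curve $E$ has $L\cdot E=0$.

The {\em positive cone} of a surface consists of the non-zero classes of non-negative square and positive degree. By the Hodge index theorem, two classes in it have positive product unless they are isotropic and proportional.

\section{Rational curves on rational surfaces}

\subsection{Curves through general points}
We use the following standard facts on deformations of maps to a surface; see \cite{AC}, \cite[\S2]{Ha}, \cite[\S2]{GHS} and \cite{Va}.
\begin{enumerate}
\item[(a)] A rational curve $\Gamma$ moves in a family of rational curves of dimension at least $k(\Gamma)-1$.
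\item[(b)] An irreducible family of rational curves of positive dimension has dimension at most $k-1$, where $k$ is the anticanonical degree. If equality holds, the normalization of a general member is an immersion, transversal to any given non-singular curve. If moreover $k\ge4$, a general member is nodal.
\item[(c)] Let $f:T\to S$ be an unramified map from a connected nodal curve of arithmetic genus zero. Its normal bundle is $N_f=\omega_T\otimes f^*K^{-1}$. Let $t_1,\dots,t_r$ be non-singular points of $T$. If $H^1(N_f(-\sum t_i))=0$, the deformations of $f$ are unobstructed, and the pointed map follows every small deformation of $S$ and of the points $f(t_i)$.
\end{enumerate}
Note also that an immersion $\CP^1\to S$ is birational onto its image, since $\CP^1$ is simply connected.

\begin{lemma}\label{lem:count}
Let $A$ be a class with $k=k(A)\ge2$. Let $Z$ be a rational cycle of class $A$ through $k-1$ very general points, all of whose components have non-negative anticanonical degree. Then $Z=\Gamma+Z'$, where $\Gamma$ is a rational curve through all the points and the components of $Z'$ have anticanonical degree zero. The normalization of $\Gamma$ is an immersion, transversal to any non-singular curve fixed in advance. If $k\ge4$, then $\Gamma$ is nodal.
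\end{lemma}

\noindent Proof.
There are countably many families of rational curves. So a rational curve through $s\ge1$ of the points lies in a family of dimension at least $s$, and has anticanonical degree at least $s+1$ by (b). If $Z$ has $r$ components of positive anticanonical degree, counted with multiplicity, it therefore contains at most $k-r$ of the points. Hence $r=1$. By (b), the curves violating the last assertions form families of dimension at most $k-2$, and these do not pass through the $k-1$ points.
\proofend

\subsection{Tame surfaces and Cremona transformations}
\begin{definition}\label{def:tame}{\em
A rational surface $S$ is {\em tame} if $k(\Gamma)>0$ for every rational curve $\Gamma\subset S$. If $A$ is a class on a rational surface $S$, the pair $(S,A)$ is {\em tame} if $k(\Gamma)>0$ for every rational curve $\Gamma$ such that $A-\Gamma$ is effective.}
\end{definition}

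Tameness of a pair is a Zariski open condition in smooth projective families. Indeed, the curves $\Gamma$ in question have bounded degree, and a limit of rational curves with $k\le0$ is a rational cycle having a component with $k\le0$.

Let $S_p$ be the blow-up of $\CP^2$ at distinct points $p=(p_1,\dots,p_n)$, where $n\ge3$. Let $H,E_1,\dots,E_n$ be the usual basis of $\Pic S_p$, and write $(d;a_1,\dots,a_n)$ for $dH-\sum a_iE_i$. The {\em simple roots}
$$\alpha_0=H-E_1-E_2-E_3,\qquad \alpha_i=E_i-E_{i+1}\quad(1\le i<n)$$
form a basis of $K^\perp$. The reflections in them generate a Coxeter group $G$. If $n\ge4$, the Dynkin diagram is a tree with at most one vertex of valence three and none of higher valence, and the simple roots are conjugate under $G$. We put
$$\omega_0=H,\qquad \omega_1=H-E_1,\qquad \omega_2=2H-E_1-E_2,$$
$$\omega_j=3H-E_1-\dots-E_j\qquad(3\le j\le n).$$
Then $\omega_i\cdot\alpha_j=\delta_{ij}$ and $\omega_n=-K$. A class is {\em reduced} if
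$$a_1\ge\dots\ge a_n\ge0,\qquad d\ge a_1+a_2+a_3.$$
A reduced class has non-negative product with all simple roots. Hence each $G$-orbit contains at most one reduced class \cite[Proposition 3.12]{Ka}.

A tame surface of Picard number at least four is of the form $S_p$. By Nagata's theorem, the bases obtained from all such representations form exactly one $G$-orbit (\cite{Na}, \cite[Chapter VI]{DO}). The usual Cremona reduction then gives the following.
\begin{enumerate}
\item[(d)] On such a surface, let $A$ be a class in the positive cone which is non-negative on all $(-1)$-curves. Then $A$ is reduced in one of these bases.
\end{enumerate}
To see this, choose the basis so that the positive integer $d$ is smallest, and order the $a_i$. If $A\cdot\alpha_0<0$, the reflection in $\alpha_0$ would decrease $d$.

\begin{lemma}\label{lem:cubic}
(i) $S_p$ is tame for very general $p$.
(ii) There is a $p$ such that $S_p$ contains a $(-2)$-curve $R$ of class $\alpha_0$, and $R$ is the only rational curve on $S_p$ with $k\le0$.
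\end{lemma}

\noindent Proof.
Take the $p_i$ on a non-singular cubic $D$, with the origin of its group law at a flex. The strict transform of $D$ is anticanonical and not rational. So a rational curve $\Gamma$ of class $(d;a_1,\dots,a_n)$ has $k(\Gamma)\ge0$. If $k(\Gamma)=0$, it is disjoint from this strict transform, and $\sum a_ip_i=0$ in $D$.

If the $p_i$ are independent over $\mathbb Z$, then $S_p$ is therefore tame. For each non-zero class with $k\le0$, the set of $p$ for which it is represented by a stable map of genus zero is closed, and it misses this configuration. This proves (i).

For (ii), choose the $p_i$ so that their relations are generated by $p_1+p_2+p_3=0$. Let $R$ be the strict transform of the line through these three points. If $k(\Gamma)=0$, the class of $\Gamma$ is a positive multiple of $\alpha_0$. Then $\Gamma\cdot R<0$, so $\Gamma=R$.
\proofend

Every rational surface lies in a smooth projective family over an irreducible base, to which its line bundles extend, and whose very general fiber is $\CP^1\times\CP^1$ or a blow-up of $\CP^2$ at very general points. For $\CP^2$ this is trivial. Otherwise one writes the surface as an iterated blow-up of a Hirzebruch surface $\Sigma_e$, deforms $\Sigma_e$ to $\Sigma_0$ or $\Sigma_1$, and lets the centers move. We call this a {\em standard family}. Its very general fiber is tame. By (a) and the properness of the space of stable maps, we have:
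\begin{enumerate}
\item[(e)] Suppose that $k(A)\ge2$ and that $A$ contains a rational curve on the very general fiber of such a family. Then on every fiber there is a rational cycle of class $A$ through any given $k(A)-1$ points.
\end{enumerate}

\subsection{The existence theorem}
Let $n\ge4$. We call a class $A$ with $k(A)\ge2$ {\em good} if it contains a rational curve on $S_p$ for very general $p$. Quadratic transformations preserve very general configurations, so the set of good classes is $G$-invariant.

\begin{prop}\label{prop:add}
If $A$ is good and $\alpha$ is a simple root with $A\cdot\alpha\ge1$, then $A+\alpha$ is good.
\end{prop}

\noindent Proof.
By $G$-invariance we may assume $\alpha=\alpha_0$. Put $k=k(A)$. Let $S_0\supset R$ be as in Lemma \ref{lem:cubic} (ii), and choose very general points $q_1,\dots,q_{k-1}\in S_0$. By (e) and Lemma \ref{lem:count}, the class $A$ contains a cycle $\Gamma+jR$ with $j\ge0$. Here $\Gamma$ is an immersed rational curve through the $q_i$, transversal to $R$. We have
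$$\Gamma\cdot R=A\cdot\alpha+2j\ge j+1.$$
So we can choose $j+1$ distinct points of the normalization $\tilde\Gamma$ lying over $R$, and attach a copy of $R$ at each of them. This gives an unramified map $f:T\to S_0$ of class $A+\alpha$.

Let $t_i\in\tilde\Gamma$ lie over $q_i$, and put $N=N_f(-\sum t_i)$. This bundle has degree $-1$ on each copy of $R$. On $\tilde\Gamma$ it has degree
$$(k-2)+(j+1)-(k-1)=j.$$
The subsheaf of sections vanishing on all copies of $R$ is thus $\mathscr O_{\tilde\Gamma}(-1)$. Hence $H^1(N)=0$.

By (c), $f$ deforms to a very general $S_p$, keeping its passage through $k-1$ very general points. This surface is tame, so by Lemma \ref{lem:count} the image cycle is a single rational curve.
\proofend

\begin{prop}\label{prop:reduced}
A reduced class $A$ is good if $k(A)=2$, or if $k(A)>2$ and $A^2>0$.
\end{prop}

\noindent Proof.
First let $k(A)=2$. The class $B_0=H-E_1$ is good, and $A-B_0\in K^\perp$. The coefficient of $\alpha_j$ in $A-B_0$ is $(A-B_0)\cdot\omega_j$. For $j=0,1,2$ and $j\ge3$, these coefficients are respectively
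$$d-1,\qquad d-a_1,\qquad 2d-a_1-a_2-1,\qquad a_{j+1}+\dots+a_n.$$
All of them are non-negative. We can therefore choose a good class $B$ such that
$$\beta:=A-B=\sum b_j\alpha_j,\qquad b_j\ge0,$$
with $\sum b_j$ as small as possible.

Suppose $\beta\ne0$. If $b_j>0$, then $B\cdot\alpha_j\le0$, by Proposition \ref{prop:add} and minimality. Hence $B\cdot\beta\le0$. As $A$ is reduced, $A\cdot\beta\ge0$. It follows that
$$\beta^2=A\cdot\beta-B\cdot\beta\ge0.$$
Since $\beta\cdot H=b_0\ge0$, the class $\beta$ lies in the positive cone. So does $B$, since it is effective and $B^2=2p_a(B)\ge0$. They are not proportional, because $k(\beta)=0$ and $k(B)=2$. Thus $B\cdot\beta>0$, a contradiction. Hence $A=B$ is good.

Next let $k=k(A)>2$. If $a_3\ge1$, blow up $k-2$ further points and assign them multiplicity one. After reordering, we get a reduced class of anticanonical degree two. A rational curve in it projects to a rational curve of class $A$.

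If $a_3=0$, take $a_1$ general lines through $p_1$, $a_2$ general lines through $p_2$, and $d-a_1-a_2$ general lines. Their strict transforms have a connected union of class $A$, because $A^2>0$. Glue them along a spanning tree. Each line has normal bundle of non-negative degree, so the resulting map smooths to an immersion of $\CP^1$.
\proofend

\begin{thm}\label{thm:exist}
Let $A$ be a nef and big class on a rational surface $S$, with $k(A)\ge2$. If $(S,A)$ is tame, then $|A|$ contains an immersed rational curve. If $k(A)\ge4$, it contains a nodal rational curve.
\end{thm}

\noindent Proof.
Put $S$ in a standard family. On a very general fiber $X$, the class $A$ is still nef and big. After blowing up further very general points, $X$ becomes $S_p$ with $n\ge4$. By (d) and Proposition \ref{prop:reduced}, $A$ contains a rational curve on this blow-up, and hence on $X$. By (e), $A$ contains a rational cycle on $S$ through $k(A)-1$ very general points. All its components have $k>0$ by tameness, and Lemma \ref{lem:count} applies.
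\proofend

\section{Classification of the minitwistor spaces}
Two minitwistor spaces are {\em deformation equivalent} if they are joined by a chain of smooth projective families of minitwistor spaces over connected bases. Being a minitwistor space is an open condition by (c), since the normalization of a minitwistor line has normal bundle $\mathscr O(2)$.

\begin{lemma}\label{lem:basic}
Let $(S,L)$ be a minitwistor space of index $m$.
\begin{enumerate}
\item[(i)] An irreducible curve $\Gamma$ with $L\cdot\Gamma=0$ is a non-singular rational curve with $\Gamma^2<0$, and $L-\Gamma$ is effective. In particular, if $(S,L)$ is tame and minimal, then $L$ is ample.
\item[(ii)] If $(S,L)$ is minimal, $m\ge2$, and $S$ has Picard number $n+1$, then $n\le2m+1$.
\item[(iii)] Minimality is invariant under deformation.
\end{enumerate}
\end{lemma}

\noindent Proof.
Since $S$ is rational, $h^0(K+D)=p_a(D)$ for every irreducible curve $D$.

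(i) We have $\Gamma^2<0$ by the Hodge index theorem. As $L$ is nef and $L\cdot(K+\Gamma)=-4$, the class $K+\Gamma$ is not effective. So $p_a(\Gamma)=0$. A member of $|L|$ through a point of $\Gamma$ contains $\Gamma$. If the pair is tame, $\Gamma$ is therefore a $(-1)$-curve. Ampleness in the minimal case follows from the Nakai criterion.

(ii) The class $K+L$ is effective. It is non-negative on every irreducible curve of negative square, since such a curve either has $K\cdot\Gamma\ge0$ or is a $(-1)$-curve. Hence $K+L$ is nef, and $0\le(K+L)^2=2m+1-n$.

(iii) The class $E$ of a $(-1)$-curve has Gromov--Witten invariant one. So it contains a rational cycle on every deformation of the surface. If $L\cdot E=0$, all components of this cycle are orthogonal to $L$. One of them has $k>0$, and it is a $(-1)$-curve by (i).
\proofend

Let $\mathscr R_m$ be the set of solutions of \eqref{types}, with the convention that $a_i=0$ for $i>n$.

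\begin{thm}\label{thm:class}
Let $m\ge2$.
\begin{enumerate}
\item[(i)] The set $\mathscr R_m$ is finite, and its elements satisfy $5\le n\le2m+1$.
\item[(ii)] If $L\in\mathscr R_m$ and $p$ is general, then $(S_p,L)$ is a tame minimal minitwistor space of index $m$. These spaces have $2n-8$ moduli.
\item[(iii)] Every minimal minitwistor space of index $m$ is deformation equivalent to the spaces in (ii) for exactly one $L\in\mathscr R_m$.
\end{enumerate}
\end{thm}

\noindent Proof.
If a reduced class with $k=4$ has $n\le4$, then $\sum a_i\le4d/3$. This forces $d\le2$ and $L^2\le2$. So $n\ge5$ on $\mathscr R_m$. Put $e=d-a_1-a_2-a_3\ge0$. From
$$\sum_{i\ge3}a_i^2\le a_3(3d-4-a_1-a_2)$$
we obtain
\begin{equation}\label{bound}
2m\ge4a_3+2(a_1a_2-a_3^2)+e(e+2a_1+2a_2-a_3).
\end{equation}
All three terms are non-negative. This bounds $a_3$ and $e$, then $a_1a_2$, and hence $d$ and $n$. So $\mathscr R_m$ is finite.

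Let $L\in\mathscr R_m$ and let $p$ be very general. By Proposition \ref{prop:reduced}, (e) and Lemma \ref{lem:count}, $|L|$ contains a nodal rational curve. So $(S_p,L)$ is a minitwistor space of index $m$. To see that it is minimal, write
$$L=e\,\omega_0+\sum_{j=1}^n(a_j-a_{j+1})\,\omega_j,$$
and let $E$ be a $(-1)$-curve. The classes $\omega_0,\omega_1,\omega_2$ are nef. For $j\ge3$ we have
$$\omega_j\cdot E=1+\sum_{i>j}E_i\cdot E\ge0,$$
with value $1$ for $j=n$. Hence $L\cdot E\ge a_n\ge1$.

The properties in (ii) are open, so they hold for general $p$. The number of moduli is $2n-\dim PGL_3=2n-8$, because a surface has only countably many representations as a blow-up of the plane. The bound $n\le2m+1$ is Lemma \ref{lem:basic} (ii). This proves (i) and (ii).

Now put a minimal minitwistor space of index $m$ in a standard family. The fibers over a connected dense open set containing the given point are minimal minitwistor spaces. A very general fiber is not $\CP^1\times\CP^1$, on which only index one occurs. It is not a blow-up of the plane in at most two points either, by the first paragraph of the proof. So it is some $S_p$. By (d) we may assume that $L$ is reduced, and $a_n\ge1$ by minimality. Thus $L\in\mathscr R_m$.

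Finally, suppose that $(S_p,L)$ and $(S_{p'},L')$ are deformation equivalent, with $L,L'\in\mathscr R_m$ and $p,p'$ very general. We obtain an isometry $\Pic S_{p'}\to\Pic S_p$ which preserves $K$ and sends $L'$ to $L$. As in Lemma \ref{lem:basic} (iii), the image of each $E_i'$ contains a rational cycle. This cycle has $k=1$ and $S_p$ is tame, so it is a single curve, necessarily a $(-1)$-curve. These $n$ curves are disjoint, and their contraction is $\CP^2$. By Nagata's theorem the two vectors lie in one $G$-orbit. Both are reduced, so they are equal.
\proofend

Theorem \ref{thm:exist} also decides the question for an individual tame pair.

\begin{cor}\label{cor:crit}
A tame pair $(S,L)$ is a minitwistor space if and only if $L$ is nef, $L^2>0$ and $K\cdot L=-4$.
\end{cor}

\section{Recovering the surface from the Einstein-Weyl structure}

\subsection{Primitive minitwistor lines}
Let $C$ be a minitwistor line on $S$. Let $\nu:\tilde U\to S$ be the normalization of a tubular neighborhood of $C$, as in \cite[\S2.3]{HN}. It is a local biholomorphism which restricts to the normalization $\tilde C\to C$, and $\tilde C$ has normal bundle $\mathscr O(2)$.

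We regard $\tilde U$ as a germ along $\tilde C$. It is the local leaf space of the foliation of the null plane bundle of $W$ by lifted null surfaces \cite[\S2.1]{HN}. Hence $\tilde U$ is determined by the Einstein-Weyl germ $(W,C)$. So is the field $\mathscr M(C)$ of germs of meromorphic functions along $\tilde C$. This field contains $\mathbb C(S)$.

\begin{definition}{\em
The line $C$ is {\em primitive} if $\mathscr M(C)=\mathbb C(S)$.}
\end{definition}

The finiteness in the next statement is of the kind proved by Andreotti \cite{An}; see also \cite[\S5]{Lv}. We give a direct argument, which also bounds the degree.

\begin{prop}\label{prop:cover}
Let $C$ be a minitwistor line on a minitwistor space $S$ of index $m$. Then $\mathscr M(C)$ is a finite extension of $\mathbb C(S)$, say of degree $e$. Let $\pi:S'\to S$ be the minimal resolution of the normalization of $S$ in $\mathscr M(C)$. There is a primitive minitwistor line $C'\subset S'$, of some index $m'$, such that $\pi$ is unramified along $C'$ and maps $C'$ birationally onto $C$. The two lines have the same Einstein-Weyl germ, and $em'\le m$.
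\end{prop}

\noindent Proof.
Let $x,y\in\mathbb C(S)$ be algebraically independent, and let $h\in\mathscr M(C)$. Write these three functions as quotients of sections of one line bundle $M$ on $\tilde U$, with a common denominator. Filtering by the order of vanishing along $\tilde C$ gives
$$\dim H^0(\tilde U,M^j)\le\sum_{i\ge0}h^0\big(\mathscr O_{\tilde C}(j\deg M|_{\tilde C}-2i)\big)=O(j^2).$$
The number of monomials of degree at most $j$ in $x,y,h$ grows like $j^3$. So $h$ is algebraic over $\mathbb C(S)$.

Let $F\subset\mathscr M(C)$ be a subextension of finite degree $e$, and let $Y\to S$ be the normalization of $S$ in $F$. Local coordinate functions of $Y$ are meromorphic on $\tilde U$ and integral over its holomorphic functions, so they are holomorphic. Thus $\nu$ lifts to $\nu':\tilde U\to Y$. Locally $\nu'$ is a section of the finite map $Y\to S$. Since $Y$ is locally irreducible, the image of such a section is open. Therefore $Y$ is non-singular, and unramified over $S$, along $C'=\nu'(\tilde C)$.

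Let $S'$ be the minimal resolution of $Y$, and $\pi:S'\to S$ the induced map. The curve $C'$ is rational and nodal, and $k(C')=k(C)=4$. So it is a minitwistor line of some index $m'\ge1$, and its normalized neighborhood is again $\tilde U$. The Hodge index theorem gives
$$(2m)^2=(\pi^*C\cdot C')^2\ge(\pi^*C)^2\,(C')^2=2me\cdot2m'.$$
Hence $em'\le m$. The degrees of the finite subextensions are thus bounded, and we may take $F=\mathscr M(C)$.
\proofend

Contracting $(-1)$-curves disjoint from $C'$ makes $S'$ minimal. The next theorem shows that the resulting pair depends only on the Einstein-Weyl germ.

\begin{thm}\label{thm:unique}
Let $C_1$ and $C_2$ be primitive minitwistor lines on minimal minitwistor spaces $S_1$ and $S_2$. Every isomorphism of Einstein-Weyl germs $(W_1,C_1)\to(W_2,C_2)$ is induced by a unique isomorphism $S_1\to S_2$.
\end{thm}

\noindent Proof.
The given isomorphism induces an isomorphism $\psi:\tilde U_1\to\tilde U_2$ of the leaf spaces. By primitivity, there is a birational map $\Phi:S_1\dashrightarrow S_2$ with $\Phi\circ\nu_1=\nu_2\circ\psi$. This formula shows that $\Phi$ is regular along $C_1$ and that $\Phi^{-1}$ is regular along $C_2$. Hence $\Phi$ identifies Zariski neighborhoods of the two curves.

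On a common resolution the total transforms of $C_1$ and $C_2$ therefore coincide. So $\Phi$ identifies the graded rings $\bigoplus_jH^0(S_i,\mathscr O(jC_i))$, $i=1,2$. Let $X$ be the normal surface defined by this ring. Since $|C_i|$ is base point free and big, there is a birational morphism $S_i\to X$ contracting exactly the curves disjoint from $C_i$. None of these is a $(-1)$-curve. Thus both $S_i$ are the minimal resolution of $X$, and $\Phi$ is an isomorphism.

The lift to $\tilde U_i$ of a line $D\in W_i$ is the image of the fiber of the null plane bundle over $D$. Hence $\Phi$ induces the given map of germs. Any isomorphism of surfaces inducing this map lifts to $\psi$, and so equals $\Phi$.
\proofend

\subsection{The Torelli theorem}
\begin{thm}\label{thm:torelli}
On a tame minitwistor space $(S,L)$, every minitwistor line is primitive. Consequently, if $(S_1,L_1)$ and $(S_2,L_2)$ are tame and minimal, every Einstein-Weyl isomorphism between non-empty connected open subsets of $W_1$ and $W_2$ is induced by a unique isomorphism $(S_1,L_1)\to(S_2,L_2)$.
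\end{thm}

\noindent Proof.
Take $\pi:S'\to S$ and $C'$ as in Proposition \ref{prop:cover}. Write $K_{S'}=\pi^*K_S+R$, where $R$ is the ramification divisor. It is effective and disjoint from $C'$.

Suppose $R\neq0$. Then $R^2<0$, so $R\cdot\Gamma<0$ for some component $\Gamma$ of $R$. By Lemma \ref{lem:basic} (i) applied to $S'$, the curve $\Gamma$ is non-singular and rational, $\Gamma^2<0$, and $C'-\Gamma$ is an effective class. In particular
$$-1\le K_{S'}\cdot\Gamma=K_S\cdot\pi_*\Gamma+R\cdot\Gamma.$$
If $\pi(\Gamma)$ is a curve, it is rational and $L-\pi(\Gamma)$ is effective. By tameness the right-hand side is then at most $-2$, which is impossible. If $\pi(\Gamma)$ is a point, the right-hand side is negative. Then $\Gamma$ is a $(-1)$-curve contracted by $\pi$, contrary to the minimality of the resolution.

Hence $R=0$, and $\pi$ is an unramified covering. Since $S$ is simply connected, $\pi$ has degree one. The second assertion follows from Theorem \ref{thm:unique} and analytic continuation.
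\proofend

Thus each element of $\mathscr R_m$ contributes a $(2n-8)$-parameter family of Einstein-Weyl spaces which are not even locally isomorphic. General members of different families are never locally isomorphic either.

The general members also lie outside two well-known reductions of the Einstein-Weyl equations. A hyperCR structure gives a holomorphic map $\tilde U\to\CP^1$ of degree one on $\tilde C$. A description by the $SU(\infty)$ Toda equation gives a non-zero section of a square root of $K_{\tilde U}^{-1}$. See \cite{GT,Le,DMT} for these facts.

\begin{cor}\label{cor:generic}
The Einstein-Weyl space of a general minimal minitwistor space of index $m\ge2$ has no non-zero local infinitesimal symmetry. It is nowhere hyperCR and nowhere of Toda type.
\end{cor}

\noindent Proof.
By Theorem \ref{thm:torelli}, a local one-parameter group of symmetries comes from automorphisms of $S=S_p$. For general $p$ and $n\ge5$, this surface has no non-zero vector field.

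A holomorphic map $\tilde U\to\CP^1$ is a rational function on $S$, regular along $C$. It takes the same value at the two points over a node, so it cannot have degree one on $\tilde C$.

The square of a non-zero section of $K_{\tilde U}^{-1/2}$ is a rational section of $K_S^{-1}$, by primitivity. Since $L$ is ample, every curve on $S$ meets $C$. So all multiplicities in the divisor of this section are even. This contradicts $K\cdot E_1=-1$.
\proofend

\section{Real structure}
Let $\sigma$ be an anti-holomorphic involution of a minitwistor space $(S,L)$ which preserves $L$. We write $A\mapsto\ol A$ for its action on curves and on their classes.

If $C$ is a real minitwistor line, $\sigma$ lifts to $\tilde U$, and the real lines near $C$ form a real Einstein-Weyl 3-manifold. Its null vectors are the real sections of $\mathscr O_{\tilde C}(2)$ with a double zero. So it is positive definite exactly when $\tilde C$ has no real point; see \cite{Hi82} and \cite[\S4]{HN}. Unlike \cite{HN}, we do not require the nodes to be real.

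\begin{thm}\label{thm:real}
Let $(S,L)$ be a minimal minitwistor space of index $m\ge2$, with $S$ tame. Suppose that $\sigma$ has a fixed point and acts non-trivially on $\Pic S$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $W$ has a non-empty positive definite real slice.
\item[(ii)] $L\cdot D$ is even for every class $D$ with $\ol D=D$.
\item[(iii)] $L=A+\ol A$ for some class $A$.
\end{enumerate}
\end{thm}

\noindent Proof.
Since $S$ has a real point, every invariant class is represented by a real divisor. A real divisor has even degree on a real curve without real points. Applying this to $\tilde C$, we see that (i) implies (ii).

Let $\Lambda^+$ and $\Lambda^-$ be the invariant and anti-invariant sublattices of $\Pic S$. Assume (ii). As $\Pic S$ is unimodular and $\Lambda^+$ is primitive, there is a class $A$ with $2A\cdot D=L\cdot D$ for all $D\in\Lambda^+$. Then $A+\ol A-L$ lies in $\Lambda^+$ and is orthogonal to it, so it vanishes. This gives (iii).

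Now assume (iii). We have $k(A)=2$, and we may change $A$ by any element of $\Lambda^-$. We proceed in three steps.

\vspace{1mm}
{\em Step 1. We can choose $A$ in the positive cone, with $A\ne\ol A$.}
The lattice $\Lambda^-$ is orthogonal to $L$, so it is negative definite. We write $|v|^2=-v^2$ on it.

By Nagata's theorem, $\sigma$ acts as an element of $G$. By Richardson's theorem \cite{Ri}, an involution in a Coxeter group is conjugate to one which acts as $-1$ on the span of a set $I$ of simple roots of finite type, and trivially on its orthogonal complement. So $\Lambda^-$ is isomorphic to the root lattice of such a set, and $I\neq\emptyset$. The shape of the Dynkin diagram shows that $I$ has at most $n-|I|+2$ connected components.

Write $A=L/2+\mu$, where $\mu=(A-\ol A)/2$. Then $\mu$ lies in the weight lattice of $\Lambda^-$. Choose $\mu$ shortest in its class modulo $\Lambda^-$, so that
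\begin{equation}\label{short}
|\mu\cdot v|\le|v|^2/2\qquad(v\in\Lambda^-).
\end{equation}
On each component of $I$, the vector $\mu$ is zero or a minuscule weight. In an irreducible root system of type $A$, $D$ or $E$ and of rank $r$, such a weight has square length at most $(r+1)/4$. Summing over the components gives $|\mu|^2\le(n+2)/4$. By Lemma \ref{lem:basic} (ii),
$$A^2=\frac{2m}4-|\mu|^2\ge\frac{2m-n-2}4\ge-\frac34.$$
Hence $A^2\ge0$. As $A\cdot L=m>0$, the class $A$ lies in the positive cone.

If $\mu\ne0$, this finishes the step. If $\mu=0$, then $L/2$ is an integral class with $k=2$, so its square is even and at least two. In this case we replace $\mu$ by a root of $\Lambda^-$. We still have $A^2\ge0$. By the Cauchy--Schwarz inequality, \eqref{short} remains true for all $v$ with $|\mu\cdot v|\ge4$.

\vspace{1mm}
{\em Step 2. This class $A$ is non-negative on all $(-1)$-curves.}
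Suppose that $A\cdot E=-b<0$ for a $(-1)$-curve $E$. Put $l=L\cdot E\ge1$. Then $A\cdot\ol E=l+b$, so $E\neq\ol E$. Put $c=E\cdot\ol E$ and $v=E-\ol E$. We have
$$|\mu\cdot v|=l+2b,\qquad|v|^2=2+2c.$$
If $\mu$ was replaced by a root, then $l$ is even and $l+2b\ge4$. So \eqref{short} applies in both cases, and gives $c\ge l+1$.

In particular, $E+\ol E$ is effective and has positive square. The class $A-bE$ is the midpoint of $A$ and its reflection in $E$, so it lies in the positive cone. The product of these two classes must be positive. But
$$(A-bE)\cdot(E+\ol E)=l-b(c-1)\le0,$$
a contradiction.

\vspace{1mm}
{\em Step 3. Construction of the line.}
By (d) and Proposition \ref{prop:reduced}, $A$ is good. The real locus of $S$ is a totally real surface, so it is not contained in a countable union of curves. By (e) and Lemma \ref{lem:count}, there is an immersed rational curve $\Gamma$ of class $A$ through a real point $x$. Its normal bundle is trivial. Hence the deformations of a branch of $\Gamma$ at $x$ form a holomorphic foliation near $x$.

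If this foliation were tangent to its conjugate at all real points near $x$, the two foliations would coincide. This would give $\Gamma=\ol\Gamma$, whereas $A\ne\ol A$. After moving $x$ and $\Gamma$, we may therefore assume that the branch is transversal to its conjugate at $x$.

Glue the normalizations of $\Gamma$ and $\ol\Gamma$ at these branches. We obtain a real unramified map $f$ of class $L$, whose normal bundle has degree one on each component. This bundle is globally generated and has $H^1=0$. So the deformation space of $f$ is a 3-dimensional complex manifold with a real structure, and the smoothing parameter $t$ of the node is one of its coordinates.

Near the node the source curve is $zw=t$, with real structure $(z,w)\mapsto(\ol w,\ol z)$. Away from the node the real structure interchanges the two halves. Thus the small real deformations with $t<0$ are immersions of $\CP^1$ without real points. They form an open subset of the real locus of the deformation space, which cannot lie in a proper analytic subset. By (b), one of them has a nodal image. This proves (i).
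\proofend

\begin{rmk}{\em
Every real minitwistor space has arbitrarily small real deformations for which $S$ is tame. Indeed, its Kuranishi space is non-singular, the non-tame fibers lie over countably many proper analytic subsets, and the real fibers form a totally real submanifold of maximal dimension. Condition (ii) is invariant under real deformations. So, for the real structures considered above, it is the only obstruction to obtaining a positive definite slice after a small deformation.

Our proof does not cover surfaces without real points, or real structures acting trivially on $\Pic S$. In the latter case (ii) shows that $L$ must be divisible by two.}
\end{rmk}

\section{Explicit examples}

\subsection{Small index}
The inequality \eqref{bound} makes $\mathscr R_m$ easy to list. With exponents denoting repetition, the complete list for $m\le5$ is as follows.
$$
\begin{array}{c|l|l}
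m&\text{deformation classes}&\text{numbers of moduli}\\ \hline
2&(3;1^5)&2\\
3&(4;2,1^6)&6\\
4&(5;3,1^8),\quad(4;1^8),\quad(6;2^7)&10,\ 8,\ 6\\
5&(6;4,1^{10}),\quad(5;2^2,1^7),\quad(6;2^6,1^2)&14,\ 10,\ 8
\end{array}
$$
The surfaces of \cite[\S5.1]{HN} belong to the class $(m+1;m-1,1^{2m})$. It has $4m-6$ moduli, which is the maximum allowed by Theorem \ref{thm:class}.

Suppose that $d$ is even and that each odd value occurs an even number of times among the $a_i$. Choose the points of odd multiplicity in conjugate pairs of equal multiplicity. Choose the others real or in such pairs, with at least one pair in all. Then condition (ii) of Theorem \ref{thm:real} holds. This applies, for instance, to $(4;1^8)$, $(6;2^7)$ and $(6;2^6,1^2)$. By Theorem \ref{thm:torelli} and Corollary \ref{cor:generic}, very general real configurations of this kind give $(2n-8)$-parameter families of positive definite Einstein-Weyl 3-manifolds which are locally distinct and have no local symmetry.

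\subsection{Two examples which are not tame}
Let $\zeta$ be a primitive $m$-th root of unity, $m\ge2$, acting on $\CP^1\times\CP^1$ by $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$. Honda \cite[\S2]{Ho26} shows that the images of general $(1,1)$-curves are minitwistor lines of index $m$ on the quotient, and hence on its minimal resolution. Their Einstein-Weyl structure is locally hyperbolic for every $m$. So Theorem \ref{thm:torelli} fails without tameness. Here $e=m$ and $m'=1$, so the bound in Proposition \ref{prop:cover} is sharp.

Next let $\zeta$ be a primitive cube root of unity. Let $(\mathbb Z/3)^2$ act on $\CP^2$ by $(x:y:z)\mapsto(x:\zeta y:\zeta^2z)$ and by cyclic permutation of the coordinates. The action is free outside twelve points, and the quotient has four $A_2$-singularities. Its minimal resolution $S$ has $-K$ nef and $K^2=1$. Thus $L=-4K$ is nef, with $L^2=16$ and $K\cdot L=-4$.

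A rational curve in $|L|$ would be disjoint from the exceptional curves. Its inverse image in $\CP^2$ would have degree $12$. This inverse image would also consist of nine translates of one curve, because the covering is trivial over the normalization. As $9$ does not divide $12$, there is no such curve. So Corollary \ref{cor:crit} also fails without tameness, although $(S,L)$ deforms to minitwistor spaces of the class $(12;4^8)$.

\end{document}
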